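\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ex}{ex}

\title{A Short Proof for the Multicolour Size Ramsey Number of a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beke, Li and Sahasrabudhe that
\[ \widehat R_r(P_k)=\Theta\big((r^2\log r)\,k\big) \]
whenever $r\ge 2$ and $k\ge 200\log r$. The lower bound rests on a first moment calculation for a single random set of vertices. The same proof gives the order of magnitude for every $k\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

How few edges can a graph have if, however they are coloured with $r$ colours, some colour class contains a given graph $H$? This minimum is the \emph{$r$-colour size Ramsey number} $\widehat R_r(H)$, whose study goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS78}. We consider the case where $H$ is $P_k$, the path on $k$ vertices. All logarithms are natural.

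Beck~\cite{B83} proved that $\widehat R_r(P_k)$ is linear in $k$ for fixed $r$. As for the dependence on $r$, Dudek and Pra\l at~\cite{DP17} obtained the lower bound and Krivelevich~\cite{K19} the upper bound in
\[ \Omega(r^2k)\le \widehat R_r(P_k)\le O\big((r^2\log r)\,k\big), \]
for large $k$. A second proof of the upper bound appears in~\cite{DP18}. The gap was closed by Beke, Li and Sahasrabudhe~\cite{BLS25}, who showed that the logarithm is needed when $k\ge200\log r$. Wang and Wang~\cite{WW26} have since found the same order of magnitude for even cycles, taking the lower bound from~\cite{BLS25}, and we know of no other proof of that bound. At the opposite end of the range of $k$, Bal, DeBiasio and Lo~\cite{BDL23} showed that $\widehat R_r(P_4)=\Theta(r^2)$.

Here we reprove the theorem of Beke, Li and Sahasrabudhe. Short paths need no extra argument, so we include them.

\begin{theorem}\label{thm:main}
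For all integers $r\ge2$ and $k\ge4$,
\[ 10^{-7}\,r^2k\min\{k,\log r\}\le\widehat R_r(P_k)\le 10^4\,r^2k\min\{k,\log r\}. \]
In particular, $\widehat R_r(P_k)=\Theta\big((r^2\log r)\,k\big)$ for $r\ge2$ and $k\ge200\log r$.
\end{theorem}

The shape of our colouring comes from~\cite{BLS25}. Colour classes are removed one by one and are made of vertex-disjoint pieces with small, randomly chosen vertex covers, and the logarithm is gained from vertices with unusually many neighbours in a cover. In~\cite{BLS25} all pieces of a class are chosen at once. We choose one piece, delete its vertices and repeat, as Balogh, Dudek and Li~\cite{BDL19} did to find large $P_k$-free subgraphs of random graphs. Charging the lost edges to the piece just removed is a standard device in graph decomposition.

What we add is a convexity estimate that produces such a piece whatever the degree sequence. It gives a key lemma with no hypothesis on degrees, so that a plain induction on $r$ finishes the proof. This replaces the balls-and-bins analysis, the decomposition into nearly regular graphs and the control of the maximum degree along the process, which make up most of the argument in~\cite{BLS25}.

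\section{Proof overview}

This section is motivation only and is not used later. Suppose that $k\ge\log r$ and that $G$ has $n$ vertices, none of them isolated, and at most $c(r^2\log r)k$ edges, where $c$ is small.

\subsection{A first attempt}

Passing from $r$ to $r-1$ multiplies $r^2\log r$ by about $1-2/r$. To colour $G$ by induction on $r$, it is therefore enough to find one $P_k$-free subgraph containing a $3/r$ fraction of the edges. We aim for a fraction of order $1/s$, where $s$ is a small constant multiple of $r$.

If $n\le sk$, we can take the edges at the roughly $k/2$ vertices of largest degree. If $n\ge e(G)/s$, we can take a spanning forest of stars. One of these applies whenever $e(G)\le s^2k$, which recovers the bound $\Omega(r^2k)$. The logarithm has to be won between the two cases.

\subsection{One piece at a time}

Let $A$ be a random set of vertices of density $p=\Theta(k/n)$, and let $B$ consist of the vertices that send at least a $1/s$ fraction of their edges to $A$. We keep the edges between $A$ and $B$, delete $A\cup B$ and continue in what remains. Each vertex of $B$ pays for its own deletion. The edges lost at $A$ are also charged to $B$, and since $A$ is tiny, it suffices that $B$ contains an $s^{-1/2}$ fraction of the vertices.

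To see why it does, split the neighbourhood of a vertex of degree $d$ into $d/s$ groups of size $s$. Each group meets $A$ with probability at least $e^{-1/(ps)}$, so the vertex lies in $B$ with probability at least $e^{-d/(ps^2)}$. This bound is convex in $d$, so only the average degree matters, and
\[ \EE|B|\ge n\exp\Big(-O\Big(\frac{e(G)}{s^2k}\Big)\Big)\ge ns^{-1/2}. \]

\section{The key lemma}

From now on fix $k\ge4$, and put
\[ f(x)=x^2k\min\{k,\log x\}\qquad\text{and}\qquad a=\lfloor k/2\rfloor-1\ge k/5. \]
A set of $a$ vertices meets at most $2a\le k-2$ edges of any path. Hence
\begin{equation}\label{eq:cover}
\text{a graph whose edges all meet a set of at most $a$ vertices is $P_k$-free.}
\end{equation}
Let $\ex(G)$ be the largest number of edges in a $P_k$-free subgraph of $G$. We write $v(G)$ for the number of vertices of $G$, and $d(S)=\sum_{v\in S}d(v)$ for the sum of the degrees in $G$ over a set $S$.

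\begin{lemma}[Key lemma]\label{lem:key}
Let $s\ge2$ be an integer and let $G$ be a graph with $e(G)\le f(s)/400$. Then
\[ \ex(G)\ge \frac{e(G)}{6s}. \]
\end{lemma}

We begin by finding a single piece. This is the only random step in the lower bound.

\begin{lemma}[Finding one piece]\label{lem:piece}
Let $s$ and $G$ be as in Lemma~\ref{lem:key}, and suppose that $G$ has $n>sa$ vertices. Then there are sets $A,B\subset V(G)$, not necessarily disjoint, such that
\[ |A|\le a,\qquad d(A)<s|B|,\qquad\text{and}\qquad |N(v)\cap A|\ge\lfloor d(v)/s\rfloor\quad\text{for all }v\in B. \]
\end{lemma}

\begin{proof}
Put $p=a/(8n)$ and $\ell=\frac15\min\{k,\log s\}$. Since $k\le5a$, we have
\begin{equation}\label{eq:edges}
2e(G)\le s^2k\ell/40\le pns^2\ell.
\end{equation}
Place each vertex in $A$ independently with probability $p$, and let $B$ be the set of all vertices $v$ with $|N(v)\cap A|\ge\lfloor d(v)/s\rfloor$.

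By the inequality $e^x\ge1+x$, a given set of $s$ vertices meets $A$ with probability
\[ 1-(1-p)^s\ge1-e^{-ps}\ge1-\frac1{1+ps}=\frac1{1+1/(ps)}\ge e^{-1/(ps)}. \]
The neighbourhood of $v$ contains $\lfloor d(v)/s\rfloor$ disjoint sets of size $s$, and if they all meet $A$ then $v\in B$. So by independence, convexity and~\eqref{eq:edges},
\[ \EE|B|\ge\sum_{v\in V(G)}\exp\Big(-\frac{d(v)}{ps^2}\Big)\ge n\exp\Big(-\frac{2e(G)}{pns^2}\Big)\ge ne^{-\ell}. \]
On the other hand, using~\eqref{eq:edges} together with $ps<1/8$ and $\ell e^{\ell}\le e^{2\ell}\le s$, we get
\[ \frac{\EE\,d(A)}{s}=\frac{2p\,e(G)}s\le(ps)^2\,\frac{n\ell}s\le\frac{ne^{-\ell}}{64}. \]
Also, since $e^2<8$ and $\ell\le a$,
\[ \PP(|A|>a)\le\binom n{a+1}p^{a+1}\le\Big(\frac{enp}{a+1}\Big)^{a+1}\le\Big(\frac e8\Big)^{a+1}\le e^{-\ell-1}. \]
As $1/64+1/e<1$, the random variable
\[ |B|-d(A)/s-n\cdot\mathbf 1(|A|>a) \]
has positive expectation. Choose an outcome in which it is positive. Then $d(A)<s|B|$, and $|A|\le a$ because $|B|\le n$.
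\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We first show, by induction on $v(G)$, that every graph $G$ with at most $f(s)/400$ edges satisfies
\begin{equation}\label{eq:peel}
e(G)\le2s\big(v(G)+\ex(G)\big).
\end{equation}
If $v(G)\le sa$, cover $V(G)$ by $s$ sets of size at most $a$. One of them meets at least $e(G)/s$ edges, so $e(G)\le s\ex(G)$ by~\eqref{eq:cover}.

Otherwise, take $A$ and $B$ from Lemma~\ref{lem:piece} and put $S=A\cup B$. This set is nonempty, as $s|B|>d(A)\ge0$. Let $H$ consist of the edges of $G[S]$ that meet $A$. By~\eqref{eq:cover} it is $P_k$-free, and it is vertex-disjoint from $G-S$, so
\[ \ex(G)\ge\ex(G-S)+e(H). \]
Every $v\in B$ has $d(v)\le s+s|N(v)\cap A|$, and $\sum_{v\in B}|N(v)\cap A|\le2e(H)$. Thus the number of edges of $G$ meeting $S$ is at most
\[ d(A)+d(B)\le s|B|+\big(s|B|+2s\,e(H)\big)\le2s\big(|S|+e(H)\big). \]
Adding this to~\eqref{eq:peel} for $G-S$ gives~\eqref{eq:peel} for $G$.

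To deduce the lemma, we may assume that $G$ has no isolated vertices. Take a minimal set of edges covering $V(G)$. It has at least $v(G)/2$ edges, and it contains no $P_4$, since the middle edge of a $P_4$ could be discarded. Hence $v(G)\le2\ex(G)$, and~\eqref{eq:peel} gives $e(G)\le6s\ex(G)$.
\end{proof}

\section{Proof of the main theorem}

It remains to apply the key lemma once for each colour. The upper bound in Theorem~\ref{thm:main} follows from the known random graph argument, which we give in Appendix~\ref{app:upper} for the full range of $r$ and $k$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $c=10^{-7}$. We show by induction on $r\ge2$ that every graph $G$ with $e(G)\le cf(r)$ is a union of $r$ graphs that are $P_k$-free. If $r\le400$, then $e(G)\le c\cdot400^2\cdot6k<k-1$, so $G$ itself is $P_k$-free.

Let $r>400$ and put $s=\lfloor r/18\rfloor$. Then $s\ge r/20\ge\sqrt r$, so $f(s)\ge f(r)/800$, and therefore $e(G)\le f(s)/400$. Lemma~\ref{lem:key} provides a $P_k$-free subgraph $H\subset G$ with $e(H)\ge3e(G)/r$. The function $f(x)/x^3=k\min\{k/x,(\log x)/x\}$ is decreasing for $x\ge3$, and so
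\[ e(G)-e(H)\le\Big(1-\frac3r\Big)cf(r)\le\Big(1-\frac1r\Big)^3cf(r)\le cf(r-1). \]
By induction, the edges outside $H$ are covered by $r-1$ graphs that are $P_k$-free, and $H$ takes the last colour.
\end{proof}

\appendix

\section{Deferred proof of the upper bound}\label{app:upper}

The argument here is not new. The bound is Krivelevich's~\cite{K19}, and we follow the depth first search proof of Dudek and Pra\l at~\cite{DP18} (see also~\cite{BDL19}), keeping track of constants so that $k$ need not be large.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $L=\min\{k,\log r\}$, and let $G$ be the binomial random graph on $100rk$ vertices with edge probability $p=L/k$. We claim that with positive probability
\begin{enumerate}
\item[(i)] $2450f(r)\le e(G)\le7500f(r)$, and
\item[(ii)] every set of at most $2k$ vertices spans at most $23kL$ edges.
\end{enumerate}
The mean $\mu=50rL(100rk-1)$ of $e(G)$ lies between $4900f(r)$ and $5000f(r)$. By Chebyshev's inequality, (i) therefore fails with probability at most $4/\mu<1/2$. Property (ii) is automatic if $L=k$, so suppose that $L=\log r$. The number $Y$ of edges inside a given set of $2k$ vertices satisfies $\EE\,e^Y\le(1+2p)^{2k^2}\le r^{4k}$, and there are at most $(50er)^{2k}\le r^{18k}$ such sets. By Markov's inequality and a union bound, (ii) fails with probability at most $r^{18k+4k-23k}<1/2$. Fix a graph $G$ satisfying (i) and (ii).

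Let $H$ be a $P_k$-free spanning subgraph of $G$. Depth first search gives a rooted spanning forest of $H$ such that every edge of $H$ joins a vertex to one of its ancestors. Moreover, in the order of discovery each vertex is followed immediately by all of its descendants. Cut this order into $100r$ intervals of $k$ vertices. For each interval $I$, let $I^+$ consist of $I$ and the ancestors of the first vertex of $I$. These ancestors form a path in $H$, so $|I^+|\le2k$.

Suppose that $u$ is an ancestor of some $v\in I$ and that $u\notin I$. Then the first vertex of $I$ comes after $u$ and no later than $v$, so it is a descendant of $u$, and $u\in I^+$. Thus every edge of $H$ lies inside some $I^+$, and by (ii) and (i),
\[ e(H)\le100r\cdot23kL=2300f(r)/r<e(G)/r. \]
Hence in every $r$-colouring of the edges of $G$, the largest colour class contains $P_k$.
\end{proof}

\end{document}
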